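\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\title[A Contraction Proof of Uniqueness]{A Contraction Proof of Uniqueness for\\ Continuum Stable Matching with Finite Capacities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\citet{arnosti} proposed a continuum model of school choice with probabilistic admissions, and proved that it has exactly one stable outcome when priorities are strict and the vacancy function is strictly decreasing. That proof passes through a lattice theorem and a rural hospital theorem. This paper gives a direct proof: one round of Deferred Acceptance is a strict contraction in $L^1$, so Banach's theorem yields existence and uniqueness together.

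The argument only needs the vacancy function to be weakly decreasing and positive. It also shows that Deferred Acceptance converges geometrically from every starting point.
\end{abstract}

\maketitle

\section{Introduction}

A matching market in the sense of \citet{gs} can have many stable outcomes, which is awkward for anyone who hopes to forecast where students will enroll. Fortunately, the ambiguity is often slight: \citet{rp} found this in data on medical residencies, and \citet{akl} proved it for unbalanced random markets. In continuum models it can vanish altogether. \citet{al} obtain a single stable matching when student types have full support, in a model where each school has a deterministic admission cutoff.

\subsection{The Continuum Model of Arnosti (2022)}

Cutoffs at small schools are far from deterministic. To account for this, \citet{arnosti} introduces a \emph{vacancy function}, which converts the expected number of interested students ahead of an applicant into her chance of admission. His central result (Theorem 3 there) is that strict priorities and a strictly decreasing vacancy function produce exactly one stable outcome. No condition on the support of student types is needed.

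The only earlier proof that we know of is the original one, which has four stages.
\begin{enumerate}
\item Tarski's theorem provides student-optimal and school-optimal stable outcomes (his Theorem 1).
\item Upper and lower Riemann sums give a formula for enrollment (his Lemma 2).
\item Comparing enrollment at the two extreme outcomes gives a rural hospital theorem (his Theorem 2).
\item If the extremes differ, one finds an interval of priorities on which their interest functions are separated and the larger is not constant. One then shows that students who are certain to match form a null set, and concludes that a positive measure of students violate the rural hospital theorem (his Appendix A.3).
\end{enumerate}

\subsection{Our Contributions}

We prove the theorem from one inequality about a single school. The idea is to keep track of \emph{proposals}, and to move students down their lists one place at a time. If a school receives an additional mass $\delta$ of proposals, and its chance of a vacancy is always at least $\varepsilon$, then it issues at most $(1-\varepsilon)\delta$ additional rejections. These rejections are the additional proposals of the next round. Thus every disturbance dies out geometrically, and Banach's theorem applies.

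This removes stages (1), (3) and (4). From stage (2) we keep a change of variables, which we prove in a few lines as an instance of the probability integral transform. Sections \ref{sec:proposals} and \ref{sec:unique} contain the entire proof. It uses no result from matching theory, and it replaces strict monotonicity of the vacancy function by weak monotonicity and positivity (Theorem \ref{thm:unique}). A convergence rate (Theorem \ref{thm:da}) and Arnosti's rural hospital theorem (Theorem \ref{thm:rht}) follow as by-products.

The ingredients have clear precedents. Fixed point descriptions of stability appear in \citet{adachi}, \citet{fleiner} and \citet{hm}. In the language of the last paper, our schools satisfy substitutability and a strict form of the law of aggregate demand. The passage from monotonicity and an integral identity to an $L^1$ bound is the argument of \citet{ct}. The closest idea that we know of in matching is due to \citet[Lemmas B.2 and B.3]{fjtt}, who extend \citet{fleiner}. They show that rejection functions in trading networks are monotone and contract in a weak sense, and deduce that the fixed points, of which there may be many, form a sublattice. Our observation is that a positive vacancy function makes the contraction strict.

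\section{Model}

We recall the model of \citet{arnosti}. Let $\mH$ be a finite set of schools with positive integer capacities $C_h$, and let $\mH_0=\mH\cup\{\emptyset\}$, where $\emptyset$ stands for remaining unassigned. A student type $\theta$ consists of a strict ranking $\succ^\theta$ of $\mH_0$ and a priority $p_h^\theta\in[0,1]$ at each school. The population is a finite Borel measure $\eta$ on the set $\Theta$ of types.

The \emph{list} of $\theta$ is her ranking down to and including $\emptyset$. For $h\in\mH_0$, let $\Theta_h=\{\theta: h\succeq^\theta\emptyset\}$ be the set of types who list $h$. We say that $\eta$ has \emph{strict priorities} if
\[
\eta(\{\theta\in\Theta_h : p_h^\theta=p\})=0\qquad\text{for all } h\in\mH,\ p\in[0,1].
\]
An outcome has three parts, each of which is computed from the one before.

\subsection{Matching to Interest}

A \emph{matching} $M$ measurably assigns to each type a probability distribution $(M_h(\theta))_{h\in\mH_0}$. Its \emph{interest function} $I=\mI(M)$ counts the students of priority at least $p$ who obtain nothing better than $h$:\footnote{Arnosti also records interest in $\emptyset$. That coordinate is determined by $M$ and enters neither of the other maps, so we omit it.}
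\begin{equation}\label{eq:I}
I_h(p)=\int \one(p_h^\theta\ge p)\Big(1-\sum_{g\succ^\theta h}M_g(\theta)\Big)\,d\eta(\theta),\qquad h\in\mH.
\end{equation}

\subsection{Interest to Admissions}

Fix a \emph{vacancy function} $\mV:\mathbb{R}_+\times\mathbb{N}\to[0,1]$ and write $V_h=\mV(\cdot,C_h)$. Throughout the paper each $V_h$ is weakly decreasing; it need not be continuous. The \emph{admissions function} $A=\mA(I)$ is
\begin{equation}\label{eq:A}
A_h(p)=V_h(I_h(p))\quad\text{for } h\in\mH,\qquad A_\emptyset\equiv1.
\end{equation}

\subsection{Admissions to Matching}

In the matching $M=\mM(A)$, schools decide independently and each student takes her best offer:
\begin{equation}\label{eq:M}
M_h(\theta)=A_h(p_h^\theta)\prod_{g\succ^\theta h}\big(1-A_g(p_g^\theta)\big),\qquad h\in\mH_0.
\end{equation}

\subsection{Definition of Stability}

\begin{definition}
We call $(M,I,A)$ a {\bf stable outcome} when \eqref{eq:I}, \eqref{eq:A} and \eqref{eq:M} all hold. We call $I$ a {\bf stable interest function} when $I=\mI(\mM(\mA(I)))$.
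\end{definition}

Each stable interest function extends to exactly one stable outcome, through \eqref{eq:A} and \eqref{eq:M}, and every stable outcome arises in this way.

\section{Results}\label{sec:results}

Section \ref{sec:proposals} restates stability in terms of proposals, and Section \ref{sec:unique} proves the main theorem. Sections \ref{sec:da} and \ref{sec:rht} give two further consequences, on which that proof does not depend.

\subsection{Stability = Self-Reproducing Proposals}\label{sec:proposals}

A \emph{proposal profile} $x$ consists of a measurable function $x_h:\Theta_h\to[0,1]$ for each $h\in\mH_0$. We read $x_h(\theta)$ as the probability that $\theta$ proposes to $h$. At a school $h\in\mH$, these proposals generate interest and rejections
\begin{equation}\label{eq:R}
I_h^x(p)=\int_{\Theta_h}\one(p_h^\theta\ge p)\,x_h(\theta)\,d\eta(\theta),
\qquad
R_hx(\theta)=x_h(\theta)\big(1-V_h(I_h^x(p_h^\theta))\big).
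\end{equation}
One round of Deferred Acceptance passes each rejection to the next entry on the student's list:
\begin{equation}\label{eq:T}
(Tx)_h(\theta)=
\begin{cases}
1 & \text{if $h$ is first on the list of $\theta$},\\
R_gx(\theta) & \text{if $h$ immediately follows $g$ on the list of $\theta$}.
\end{cases}
\end{equation}
We identify profiles that agree almost everywhere. This is harmless, because $I^x$ does not depend on null sets. The profiles then form a nonempty closed subset of $\prod_{h\in\mH_0}L^1(\Theta_h,\eta)$, and hence a complete metric space under
\[
\|x-y\|=\sum_{h\in\mH_0}\int_{\Theta_h}|x_h-y_h|\,d\eta .
\]
Finally, an interest function $I$ determines a profile $X(I)$ by
\begin{equation}\label{eq:X}
X(I)_h(\theta)=\prod_{g\succ^\theta h}\big(1-V_g(I_g(p_g^\theta))\big),\qquad\theta\in\Theta_h.
\end{equation}

\begin{proposition}[Fixed Points Correspond to Stable Interest Functions]\label{prop:fixed}
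If $Tx=x$, then $I^x$ is stable. If $I$ is stable, then $x=X(I)$ satisfies $Tx=x$ and $I^x=I$.
\end{proposition}

\begin{proof}
Under \eqref{eq:M}, the quantity $1-\sum_{g\succ^\theta h}M_g(\theta)$ telescopes to $\prod_{g\succ^\theta h}(1-A_g(p_g^\theta))$, which is zero outside $\Theta_h$ because $A_\emptyset\equiv1$. Therefore
\begin{equation}\label{eq:composite}
\mI(\mM(\mA(I)))=I^{X(I)}.
\end{equation}
Reading \eqref{eq:T} from the top of each list shows that $Tx=x$ if and only if $x=X(I^x)$. So fixed points $x$ and stable interest functions $I$ both describe the solutions of the same pair of equations, $x=X(I)$ and $I=I^x$.
\end{proof}

\subsection{Existence and Uniqueness}\label{sec:unique}

Define
\[
\kappa=\max_{h\in\mH}\big(1-V_h(\eta(\Theta_h))\big).
\]
A strictly decreasing vacancy function has $\kappa<1$, since $V_h(\lambda)>V_h(\lambda+1)\ge0$ for every $\lambda$.

\begin{theorem}[Existence and Uniqueness]\label{thm:unique}
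Suppose that $\eta$ has strict priorities and $\kappa<1$. Then exactly one stable outcome exists. In particular, this holds under strict priorities whenever $\mV$ is strictly decreasing in its first argument.
\end{theorem}

The proof rests on the following bound. It says that a school passes along only the part of a change in proposals that its vacancies fail to absorb.

\begin{lemma}\label{lem:school}
Suppose that $\eta$ has strict priorities. Fix $h\in\mH$ and profiles $x,y$, and put $a_h=\int_{\Theta_h}\min(x_h,y_h)\,d\eta$ and $b_h=\int_{\Theta_h}\max(x_h,y_h)\,d\eta$. Then
\[
\int_{\Theta_h}|R_hx-R_hy|\,d\eta\le\int_{a_h}^{b_h}(1-V_h(\lambda))\,d\lambda .
\]
\end{lemma}

\begin{proof}
Take any profile $z$, and let $m=\int_{\Theta_h}z_h\,d\eta$. By strict priorities, $I_h^z$ falls continuously from $I_h^z(0)=m$ to $I_h^z(1)=0$. For $\lambda\in[0,m]$, let $q$ be the least priority with $I_h^z(q)=\lambda$. Then $\{\theta: I_h^z(p_h^\theta)\le\lambda\}=\{\theta:p_h^\theta\ge q\}$, and this set has mass $I_h^z(q)=\lambda$ under $z_h\,d\eta$. Thus $\theta\mapsto I_h^z(p_h^\theta)$ carries $z_h\,d\eta$ to Lebesgue measure on $[0,m]$, and
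\begin{equation}\label{eq:mass}
\int_{\Theta_h}R_hz\,d\eta=\int_0^m(1-V_h(\lambda))\,d\lambda .
\end{equation}

Both factors of $R_hz$ in \eqref{eq:R} are nonnegative and weakly increasing in $z$. Hence
\[
|R_hx-R_hy|\le R_h(\max(x,y))-R_h(\min(x,y)).
\]
Integrate, and apply \eqref{eq:mass} to the two terms on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
In Lemma \ref{lem:school}, the interval $[a_h,b_h]$ has length $\int_{\Theta_h}|x_h-y_h|\,d\eta$. It lies in $[0,\eta(\Theta_h)]$, where $1-V_h\le\kappa$. Every school on a list has exactly one successor, so
\begin{equation}\label{eq:contract}
\|Tx-Ty\|=\sum_{h\in\mH}\int_{\Theta_h}|R_hx-R_hy|\,d\eta
\le\sum_{h\in\mH}\int_{a_h}^{b_h}(1-V_h(\lambda))\,d\lambda
\le\kappa\,\|x-y\|.
\end{equation}
By Banach's theorem, a strict contraction of a nonempty complete metric space has exactly one fixed point. Call it $x^*$. By Proposition \ref{prop:fixed}, $I^{x^*}$ is stable, and it is the only stable interest function.
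\end{proof}

Although $x^*$ is defined only up to null sets, $I_h^{x^*}(p)$ is determined for every $p$. By \eqref{eq:A} and \eqref{eq:M}, the stable outcome is therefore unique at every priority and every type, with no exceptional set.

\subsection{Deferred Acceptance Algorithm}\label{sec:da}

By \eqref{eq:contract}, the iterates of $T$ converge to $x^*$ geometrically. \citet[Section 3.4]{arnosti} computes stable matchings with a different iteration, which updates a student's whole list at each step. It inherits the same rate.

\begin{theorem}[Geometric Convergence]\label{thm:da}
Under the hypotheses of Theorem \ref{thm:unique}, let $M^*$ be the matching in the stable outcome and let $L=\sum_{h\in\mH_0}\eta(\Theta_h)$. Starting from any matching $M^0$, define $M^{k+1}=\mM(\mA(\mI(M^k)))$. Then for all $k\ge0$,
\[
\sum_{h\in\mH_0}\int|M_h^{k+1}-M_h^*|\,d\eta\le2L\kappa^k .
\]
\end{theorem}

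The reason is that this iteration is trapped between two runs of $T$, one starting with no proposals and the other with all proposals. Appendix \ref{app:da} gives the details.

\subsection{Rural Hospital Theorem}\label{sec:rht}

Lemma \ref{lem:school} remains informative when $\kappa=1$. It then recovers Theorem 2 of \citet{arnosti}, by comparing any two stable outcomes directly. The proof is in Appendix \ref{app:rht}.

\begin{theorem}[Rural Hospital Theorem]\label{thm:rht}
Suppose that $\eta$ has strict priorities, and let $(M,I,A)$ and $(\tilde M,\tilde I,\tilde A)$ be stable outcomes. Then $M_\emptyset=\tilde M_\emptyset$ almost everywhere, and $\int M_h\,d\eta=\int\tilde M_h\,d\eta$ for every $h\in\mH_0$.
\end{theorem}

\section{The Poisson Vacancy Function}

Arnosti's applications use
\[
\mV^{pois}(\lambda,C)=\sum_{j=0}^{C-1}\frac{e^{-\lambda}\lambda^j}{j!},
\]
which is strictly decreasing in $\lambda$ and at least $e^{-\lambda}$. Suppose that priorities are strict, that each school is listed by a mass of at most $d$ students, and that each student lists at most $\ell$ schools. Then $\kappa\le1-e^{-d}$ and $L\le(\ell+1)\eta(\Theta)$. By Theorem \ref{thm:da}, the total variation distance between $M^{k+1}(\theta)$ and $M^*(\theta)$, averaged over students, is at most $\varepsilon$ once
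\[
k\ge e^d\log\frac{\ell+1}{\varepsilon}.
\]
This bound does not depend on the number of schools, or on how preferences and priorities are correlated. It is weak when some school is listed by many students.

\section{Conclusion}

In Arnosti's model, every school retains some chance of an empty seat, so it absorbs a fraction of any change in the proposals that it receives. This fact alone accounts for existence, uniqueness, and the convergence of Deferred Acceptance. Our constant $\kappa$ treats everyone who lists a school as if they proposed to it, and it would be useful to have sharper rates for markets with long lists.

\appendix

\section{Proofs from Section \ref{sec:results}}

\subsection{Proof of Theorem \ref{thm:da}}\label{app:da}

Let $Sx=X(I^x)$ and $x^k=X(\mI(M^k))$. By \eqref{eq:composite}, $x^{k+1}=Sx^k$. Both $S$ and $T$ preserve the pointwise order on profiles.

We claim that $u\le Tu$ implies $Tu\le Su$. Fix $\theta$ and proceed down her list. At the first entry both sides equal one. If $h$ immediately follows $g$ and $r=1-V_g(I_g^u(p_g^\theta))$, then by induction
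\[
(Tu)_h(\theta)=r\,u_g(\theta)\le r\,(Tu)_g(\theta)\le r\,(Su)_g(\theta)=(Su)_h(\theta).
\]
The same argument shows that $u\ge Tu$ implies $Tu\ge Su$.

Let $\zero$ and $\one$ be the constant profiles. Because $T$ preserves order, $T^k\zero$ increases with $k$ and $T^k\one$ decreases. So if $T^k\zero\le x^k\le T^k\one$, as is true for $k=0$, then
\[
T^{k+1}\zero\le ST^k\zero\le x^{k+1}\le ST^k\one\le T^{k+1}\one .
\]
Thus $x^k$ lies between $T^k\zero$ and $T^k\one$ for all $k$. So does $x^*=T^kx^*$, and \eqref{eq:contract} gives
\[
\|x^k-x^*\|\le\|T^k\one-T^k\zero\|\le L\kappa^k .
\]

It remains to pass from proposals to matchings. By \eqref{eq:M} and \eqref{eq:X}, we have $M_g^{k+1}(\theta)=x_g^k(\theta)-x_h^k(\theta)$ when $h$ immediately follows $g$ on the list of $\theta$. Also $M_\emptyset^{k+1}=x_\emptyset^k$, and unlisted schools receive probability zero. The same formulas relate $M^*$ to $x^*$. Each coordinate of the profile appears in them at most twice, which gives the bound $2L\kappa^k$. \qed

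\subsection{Proof of Theorem \ref{thm:rht}}\label{app:rht}

By Proposition \ref{prop:fixed}, $x=X(I)$ and $y=X(\tilde I)$ are fixed points of $T$, with $I^x=I$ and $I^y=\tilde I$. Since \eqref{eq:contract} does not require $\kappa<1$,
\[
\int|x_\emptyset-y_\emptyset|\,d\eta+\sum_{h\in\mH}(b_h-a_h)=\|x-y\|=\|Tx-Ty\|
\le\sum_{h\in\mH}\Big(b_h-a_h-\int_{a_h}^{b_h}V_h(\lambda)\,d\lambda\Big).
\]
Hence $x_\emptyset=y_\emptyset$ almost everywhere, and $\int_{a_h}^{b_h}V_h(\lambda)\,d\lambda=0$ for every school $h$. The first conclusion says that $M_\emptyset=\tilde M_\emptyset$ almost everywhere. For $h\in\mH$, \eqref{eq:mass} gives
\[
\int M_h\,d\eta=\int_{\Theta_h}(x_h-R_hx)\,d\eta=\int_0^{I_h(0)}V_h(\lambda)\,d\lambda,
\]
and likewise for $\tilde M$. Both $I_h(0)$ and $\tilde I_h(0)$ lie in $[a_h,b_h]$, so the two enrollments agree. \qed

\end{document}
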